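\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Osh}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[A sieve for codimension two integral points]{A geometric sieve for codimension two integral points on arbitrary smooth projective varieties}
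\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field $k$, and let $Z\subset X$ be closed of codimension at least two. Assuming Vojta's Main Conjecture, we prove a version of Ekedahl's geometric sieve for every such pair. It follows that the $Z$-integral points are Zariski dense, over $k$ itself, whenever $X$ has the expected number of rational points and these are not concentrated modulo small primes. If moreover $X$ is rationally connected and the points equidistribute, then $X-Z$ satisfies strong approximation with Brauer--Manin obstruction. This reduces questions of Hassett--Tschinkel and of Wittenberg to statements about $X$ alone. We also show, without Vojta's conjecture, that Zariski density of $X(k)$ is not by itself enough to give density of the $Z$-integral points over $k$.
\end{abstract}

\maketitle

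\section{Introduction}

For smooth varieties, the Arithmetic Puncturing Problem of Hassett and Tschinkel \cite[Problem 2.13]{HT} reads as follows.

\begin{question}\label{ht}
Let $X$ be a smooth projective variety over a number field $k$, with potentially dense rational points, and let $Z\subset X$ be closed of codimension at least two. Must the $Z$-integral points of $X$ be potentially dense as well?
\end{question}

The original problem allows canonical singularities, and in that generality Bartsch, Javanpeykar and Levin \cite{BJL} have given counterexamples. Wittenberg \cite[Question 2.11]{Wi} asks a finer question, in which the ground field stays fixed: does strong approximation pass from $X$ to $X-Z$?

The positive answers in the literature each exploit the geometry of a particular class of varieties. Hassett and Tschinkel treat toric varieties and products of elliptic curves. McKinnon and Roth \cite{MR} use curves of genus at most one to treat surfaces of negative Kodaira dimension and many rationally connected threefolds. For recent work on Wittenberg's question, see \cite{WXZ} for toric varieties and \cite{Zh} for complete intersections of large dimension.

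There is, however, a reason to expect a positive answer that does not depend on the geometry. A rational point should reduce into $Z$ modulo $p$ with probability $O(p^{-2})$, and $\sum p^{-2}$ converges. The difficulty is with the primes that are large compared with the height of the point, where equidistribution says nothing. An estimate that disposes of these primes is called a {\em geometric sieve}. Such estimates have been proved for affine space by Ekedahl \cite{Ek} and Bhargava \cite{Bh}, for quadrics by Browning and Heath-Brown \cite{BH} and by Cao and Huang \cite{CH}, and for toric varieties by Huang \cite{Hu}. The purpose of this paper is to derive a geometric sieve for {\em every} smooth projective variety from Vojta's Main Conjecture (Conjecture~\ref{vojta} below).

Fix a multiplicative height $H$ on $X$ attached to an ample divisor, and a multiplicative height $H_{-K}$ attached to the anticanonical divisor. For $x\in X(k)-Z(k)$, let $\rad_Z(x)$ be the product of the norms $|\p|$ of the primes $\p$ at which $x$ meets $Z$.

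\begin{thm}\label{sieve}
Assume Vojta's Main Conjecture over $k$. Let $X$ be a smooth projective variety over $k$, let $Z\subset X$ be closed of codimension at least $c\geq 2$, and let $\eps>0$. There is a dense open subset $U\subset X-Z$ such that
\[
\#\{x\in U(k) : H(x)\leq B,\ H_{-K}(x)\leq Q,\ \rad_Z(x)\geq M\}\ \ll\ B^{\eps}\,\frac{Q}{M^{c-1}},
\]
uniformly for $B\geq 2$, $Q>0$ and $M\geq 1$.
\end{thm}

The exponent $c-1$ is already sharp for a linear subspace of projective space. The factor $Q$ is, up to $B^\eps$, the number of points predicted by Batyrev and Manin \cite{BM}, and the case $M=1$ is an upper bound of the kind they conjecture. The sieve is therefore useful when $X$ has as many points as it should.

\begin{dfn}\label{abundant}
Let $n=\dim X$. For $B$ in an unbounded set of real numbers $\geq 2$, let $\cA_B$ be a nonempty set of points $x\in X(k)$ with $H(x)\leq B$. The family $(\cA_B)$ is {\em abundant} if:
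\begin{enumerate}
\item for every $\eps>0$, we have $\#\cA_B\gg_\eps B^{-\eps}\max_{x\in\cA_B}H_{-K}(x)$;
\item there are $\theta>0$ and $\eta<1$ such that, for every prime $\p$ with $|\p|\leq B^\theta$, the proportion of $\cA_B$ having any given reduction modulo $\p$ is $O(|\p|^{\eta-n})$.
\end{enumerate}
\end{dfn}

Neither condition mentions $Z$. If $X$ is Fano and has a rational point, then the conjecture of Manin and Peyre \cite{Pe1} predicts (a), as well as equidistribution with respect to Tamagawa measure, for the points of bounded anticanonical height outside a thin set. Condition (b) asks for a little uniformity in the modulus. Only an upper bound is needed, and $\theta$ may be as small as one likes. This is the kind of estimate that the circle method provides; see for instance \cite{vI}.

\begin{thm}\label{purity}
Assume Vojta's Main Conjecture over $k$. Let $X$ be a smooth projective variety over $k$ with an abundant family $(\cA_B)$, and let $Z\subset X$ be closed of codimension at least two.
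\begin{enumerate}
\item There is $\delta>0$ such that, for all $M\geq 1$, the proportion of points of $\cA_B$ that meet $Z$ at some prime of norm greater than $M$ is $O(M^{\eta-1}+B^{-\delta})$.
\item For some finite set $S$ of places, the $(Z,S)$-integral points of $X(k)$ are Zariski dense. In particular, Question~\ref{ht} has a positive answer for $X$.
\item Suppose that $X$ is rationally connected, and that $\cA_B$ equidistributes with respect to the normalized Tamagawa measure on $X(\mathbf A_k)^{\Br}$. Then $(X-Z)(k)$ is dense in $(X-Z)(\mathbf A_k)^{\Br}$ for the adelic topology.
\end{enumerate}
\end{thm}

No field extension is needed in Theorem~\ref{purity}, and one might hope to replace abundance in part (b) by Zariski density. This cannot be done. Bhargava and Burungale \cite{BB}, building on \cite{OA1}, have recently proved that $\Z$ is Diophantine in $\Q$, and their theorem has the following short consequence, which does not use Vojta's conjecture.

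\begin{thm}\label{failure}
There are a smooth projective variety $X$ over $\Q$ and a closed subset $Z\subset X$ of codimension two such that $X(\Q)$ is Zariski dense, but the $(Z,S)$-integral points of $X(\Q)$ are not Zariski dense for any finite set $S$.
\end{thm}

These results do not settle Question~\ref{ht}. Abundance is unknown for most rationally connected varieties, and the example in Theorem~\ref{failure} may acquire a dense set of integral points over a larger field. Moreover, Theorems~\ref{sieve} and~\ref{purity} are conditional. (Vojta's conjecture is the subject of a very recent preprint \cite{OA2}, which we have not seen and do not use.) Some such hypothesis is unavoidable in Theorem~\ref{sieve}; see Remark~\ref{converse}.

The proof of Theorem~\ref{sieve} combines several earlier ideas. Silverman \cite{Si2} applied Vojta's conjecture to blowups in order to bound greatest common divisors. McKinnon \cite{Mc} applied it to a self-product to show that rational points repel each other, and deduced the Batyrev--Manin conjecture for $K3$ surfaces. Sorting points into residue classes, and placing each class on an auxiliary hypersurface, is the plan of Heath-Brown's determinant method \cite{HB}. We let the size of the modulus depend on the slopes of the tangent space at the point, invariants introduced by Peyre \cite{Pe2}. To carry this out we need Vojta's inequality for differential forms of every degree, and we obtain it from the algebraicity theorem of Campana and P\u aun \cite{CP}.

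The paper is organized as follows. Section 2 fixes notation and proves a lemma on truncation. Section 3 proves Theorem~\ref{failure}. Sections 4 and 5 contain the main work: section 4 bounds heights attached to differential forms, and section 5 uses this bound to count points in residue classes. Section 6 deduces Theorems~\ref{sieve} and~\ref{purity}, and section 7 gives an application to local solubility in families.

\section{Preliminaries}

Throughout, $k$ is a number field, varieties are geometrically integral, and everything is defined over $k$ unless we say otherwise. A finite set $S$ of places always contains the archimedean ones. We write $|\q|$ for the norm of an ideal $\q\subset\Osh_k$.

\begin{dfn}
Let $X$ be a projective variety with a fixed projective model $\mathcal X$ over $\Osh_k$. Let $Z\subset X$ be closed, with closure $\mathcal Z$ in $\mathcal X$. A point $x\in X(k)$ {\em meets $Z$ at $\p$} if its reduction modulo $\p$ lies on $\mathcal Z$. It is {\em $(Z,S)$-integral} if it meets $Z$ at no prime outside $S$.
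\end{dfn}

Changing the model affects only finitely many primes. In particular, the property that the $(Z,S)$-integral points are dense for some $S$ does not depend on the model, and it agrees with the notion defined by Weil functions in \cite{MR}.

Heights are taken relative to $k$, so that a transverse intersection at $\p$ contributes $\log|\p|$. We write $h_L$ for a logarithmic height attached to a divisor class $L$, and $h=\log H$ for one attached to a fixed ample class. If $D$ is effective, then off $D$ we have $h_D=m_S(D,\cdot)+N_S(D,\cdot)+O(1)$. Here $m_S$ and $N_S$ are the sums of the Weil functions over the places in $S$ and outside $S$ respectively, and both are bounded below. The following is \cite[Conjecture 3.4.3]{Vo1}.

\begin{conj}[Vojta's Main Conjecture over $k$]\label{vojta}
Let $Y$ be a smooth projective variety over $k$, let $D$ be a simple normal crossings divisor on $Y$, let $S$ be a finite set of places, and let $\eps>0$. Then
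\[
m_S(D,y)+h_{K_Y}(y)\leq \eps h(y)+O(1)
\]
for all $y\in Y(k)$ outside a proper closed subset of $Y$.
\end{conj}

We assume Conjecture~\ref{vojta} from now on, except in section 3.

A sequence of $k$-points of a variety $Y$ is {\em generic} if each proper closed subset contains only finitely many of its terms. We will use three standard facts without comment.
\begin{itemize}
\item Every dense set of $k$-points contains a generic sequence, because there are only countably many closed subsets.
\item Every sequence of $k$-points has a subsequence that is generic in some subvariety: take a minimal closed subset containing infinitely many terms.
\item Let $Y'\to Y$ be a birational morphism of projective varieties. On the open set where it is an isomorphism, every height on $Y'$ is $O(|h|+1)$, where $h$ is an ample height on $Y$. All but finitely many terms of a generic sequence lie in this open set.
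\end{itemize}

The lemma below is a form of Vojta's inequality in which the counting function of $D$ is replaced by the height of its reduced preimage. The device of absorbing multiplicities into auxiliary variables is taken from Vojta's deduction of the $abc$ conjecture in \cite{Vo2}.

\begin{lem}\label{truncation}
Let $g\colon Y\to R$ be a surjective morphism of smooth projective varieties. Let $D$ be a simple normal crossings divisor on $R$, let $G$ be the reduced divisor $g^{-1}(D)$, and let $\eps>0$. Then
\[
h_{K_R+D}(g(y))\leq h_G(y)+\eps h(y)+O(1)
\]
for all $y\in Y(k)$ outside a proper closed subset of $Y$.
\end{lem}

\begin{proof}
Decompose $D=\sum_i D_i$ and $G=\sum_{j=1}^s G_j$ into components, and write $g^*D_i=\sum_j m_{ij}G_j$. Let $s_i$ be the canonical section of $\Osh(D_i)$. Let $\Gamma^\circ$ be the scheme of triples $(t,(e_i),u)$, where $t\in R$, $e_i$ is a basis of the fibre of $\Osh(D_i)$ at $t$, and $u\in\Aff^s$, subject to the equations
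\[
s_i(t)=e_i\prod_j u_j^{m_{ij}}\qquad\text{for all } i.
\]
The projection $\Gamma^\circ\to\Aff^s$ is smooth. Indeed, at a given point, the equations with $s_i(t)\neq0$ can be solved for $e_i$, and the remaining equations have independent differentials along $R$ because $D$ has simple normal crossings. Thus $u_1\cdots u_s=0$ defines a simple normal crossings divisor on $\Gamma^\circ$. Its complement is dense, and is isomorphic to $(R-D)\times\G_m^s$.

Choose a smooth projective compactification $\Gamma$ of $\Gamma^\circ$, with a morphism to $R\times(\PP^1)^s$ extending the given one, such that the complement $\Delta$ of $(R-D)\times\G_m^s$ in $\Gamma$ is a simple normal crossings divisor. Logarithmic forms pull back to logarithmic forms. Hence $K_\Gamma+\Delta$ is linearly equivalent to the pullback of $K_R+D$ plus an effective divisor supported on $\Delta$.

Choose $S$ so large that $\Osh_{k,S}$ is principal and has a unit $\zeta$ of infinite order, and that all these data spread out over $\Osh_{k,S}$. For $y\in Y(k)-G$, let $u_j$ generate the ideal of $\Osh_{k,S}$ obtained by pulling back the ideal of $G_j$ along $y$. The logarithm of the norm of this ideal is $N_S(G_j,y)+O(1)$. By the unit theorem, we may therefore choose $u_j$ with $h(u_j)\leq h_{G_j}(y)+O(1)$. The point $\gamma=(g(y),u)$ is an $\Osh_{k,S}$-point of $\Gamma^\circ$, on which $\Delta$ has the equation $u_1\cdots u_s=0$. It follows that
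\[
N_S(\Delta,\gamma)\leq h_G(y)+O(1)\qquad\text{and}\qquad h(\gamma)=O(|h(y)|+1).
\]
Apply Conjecture~\ref{vojta} to $(\Gamma,\Delta)$ with a sufficiently small $\eps'>0$. If $\gamma$ is outside the exceptional set, then
\begin{align*}
h_{K_R+D}(g(y))&\leq h_{K_\Gamma+\Delta}(\gamma)+O(1)\\
&\leq N_S(\Delta,\gamma)+\eps'h(\gamma)+O(1)\ \leq\ h_G(y)+\eps h(y)+O(1).
\end{align*}

It remains to avoid the exceptional set. There is an integer $d$ such that, for $t$ in a dense open subset of $R$, the intersection of the exceptional set with $\{t\}\times\G_m^s$ lies in the zero locus of a nonzero polynomial of degree at most $d$. Suppose that $g(y)$ lies in this open subset. Then we can move $\gamma$ off the exceptional set by replacing each $u_j$ by $\zeta^{a_j}u_j$, for suitable $0\leq a_j\leq d$. This changes the estimates only by $O(1)$.
\end{proof}

\section{Failure over the ground field}

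A subset of $\Q^m$ is {\em Diophantine} if it is the image of $W(\Q)$ under a morphism $W\to\Aff^m$, for some $\Q$-scheme $W$ of finite type. The main theorem of \cite{BB} states that $\Z$ is a Diophantine subset of $\Q$. Combined with the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, it shows that every recursively enumerable subset of $\Z^m$ is Diophantine. We apply this to a set designed to meet every integer point at large primes. The step of passing to the Zariski closure of $W(\Q)$ is a familiar one; compare \cite{Ko}.

\begin{proof}[Proof of Theorem~\ref{failure}]
Fix computable enumerations $z_1,z_2,\ldots$ of $\Z^2$, and $f_1,f_2,\ldots$ of the nonzero integer polynomials in two variables. For each $m\geq1$, let $p_{m,1},\ldots,p_{m,m}$ be the first $m$ primes larger than $m$. Let $P_m$ be the first point of $\Z^2$ such that
\[
P_m\equiv z_i\pmod{p_{m,i}}\quad\text{and}\quad f_i(P_m)\neq0\qquad\text{for } 1\leq i\leq m.
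\]
Such a point exists, because the congruences define a coset of a subgroup of finite index, and this coset is Zariski dense. The set $\Sigma=\{P_1,P_2,\ldots\}$ is recursively enumerable and Zariski dense. Choose $\phi\colon W\to\Aff^2$ with $\phi(W(\Q))=\Sigma$.

Some irreducible component $W_0$ of the Zariski closure of $W(\Q)$ dominates $\Aff^2$. Its rational points are dense, so it is geometrically integral. Let $X$ be a smooth projective model of $W_0$ on which $\phi$ induces a morphism $\pi\colon X\to\PP^2$. Then $X(\Q)$ is dense, and there is a dense open subset $X_0\subset X$ with $\pi(X_0(\Q))\subset\Sigma$. Since $\Z^2$ is dense in $\PP^2$, there is an index $i$ for which $Z=\pi^{-1}(z_i)$ has pure codimension two.

Let $S$ be a finite set of places. Enlarging $S$ only adds integral points, so we may assume that outside $S$ a point $x$ meets $Z$ exactly when $\pi(x)$ meets $z_i$. Suppose that $x\in X_0(\Q)$ is $(Z,S)$-integral, and write $\pi(x)=P_m$. If $m\geq i$, then $P_m$ meets $z_i$ at $p_{m,i}$, so $p_{m,i}\in S$. Since $p_{m,i}>m$, this bounds $m$. The $(Z,S)$-integral points therefore lie in the union of $X-X_0$ and finitely many fibres of $\pi$.
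\end{proof}

\section{Differential forms}

When $D=0$, Conjecture~\ref{vojta} is an inequality for forms of top degree. The goal of this section is to extend it to all degrees.

\begin{thm}\label{forms}
Let $Y$ be a smooth projective variety, and let $L$ be a line bundle with a nonzero map $L\to\Omega^p_Y$, where $p\geq1$. Then every generic sequence $(y_j)$ in $Y(k)$ satisfies
\[
\limsup_{j\to\infty}\ h_L(y_j)/h(y_j)\leq0.
\]
\end{thm}

We begin by recalling the background material. A numerical curve class $\alpha$ on a complex projective manifold is {\em movable} if it is nonnegative on every effective divisor. (By \cite{BDPP}, this agrees with the definition by covering families of curves.) Such a class defines a slope $\mu=\alpha(c_1)/\mathrm{rank}$ on torsion-free sheaves. We use three results.

\begin{enumerate}
\item Harder--Narasimhan filtrations for $\mu$ exist and are unique. The maximal and minimal slopes $\mu_{\max}$ and $\mu_{\min}$ are additive in tensor products, taken modulo torsion. See \cite{GKP}.
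\item A foliation $\cF$ with $\mu_{\min}(\cF)>0$ for some movable class has algebraic leaves \cite[Theorem 1.1]{CP}.
\item Any dominant rational map of varieties over $k$ is birationally equivalent to a toroidal morphism $g\colon(Y',D')\to(R,D)$, where $Y'$ and $R$ are smooth and projective, and $D'$ and $D$ have simple normal crossings. We may take $Y'$ to dominate any given projective model of the source \cite[Theorem 1.1]{ADK}.
\end{enumerate}

We need only two consequences of the word ``toroidal'' in (c). First, $g^{-1}(D)\subset D'$. Second, $g^*\Omega^1_R(\log D)$ is a subbundle of $\Omega^1_{Y'}(\log D')$.

\begin{proof}[Proof of Theorem~\ref{forms}]
Suppose that the conclusion fails. Since $\dim Y>0$, we have $h(y_j)\to\infty$. After passing to a subsequence, the limit
\[
\alpha(L')=\lim_{j\to\infty}h_{L'}(y_j)/h(y_j)
\]
exists for every $L'$ in the countable group $\Pic(Y)$, and $\alpha(L)>0$. The homomorphism $\alpha$ is nonnegative on effective classes, because the sequence is generic. It vanishes on a numerically trivial class, because any integer multiple of such a class becomes ample after adding a fixed ample class. By averaging over Galois conjugates, we extend $\alpha$ to a Galois invariant movable class on $Y_\C$.

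Since $L$ maps nontrivially to $(\Omega^1_Y)^{\otimes p}$, fact (a) gives $\mu_{\max}(\Omega^1_Y)>0$. Thus the tangent sheaf satisfies $\mu_{\min}(\cT_Y)<0$. Let $\cF$ be the step of the Harder--Narasimhan filtration of $\cT_Y$ that contains exactly the positive slopes; it may be zero. By uniqueness, $\cF$ is defined over $k$. All slopes of $\cT_Y/\cF$ are at most zero, and at least one is negative. Let $r\geq1$ be the rank of $\cT_Y/\cF$. Then the line bundle
\[
L_0=\det(\cT_Y/\cF)^\vee\subset\Omega^r_Y
\]
satisfies $\alpha(L_0)>0$.

If $\cF\neq0$, then $\mu_{\min}(\cF\otimes\cF)>0\geq\mu_{\max}(\cT_Y/\cF)$, so the map $\cF\otimes\cF\to\cT_Y/\cF$ induced by the Lie bracket vanishes. Thus $\cF$ is a foliation, and it has algebraic leaves by (b). Its rational first integrals therefore form a subfield of $k(Y)$ of transcendence degree $r$. If $\cF=0$, take this subfield to be $k(Y)$. In both cases, (c) realizes the subfield by a toroidal morphism $g\colon(Y',D')\to(R,D)$, together with a birational morphism $u\colon Y'\to Y$. The line bundles $u^*L_0$ and $g^*K_R$ span the same line in $\Omega^r_{Y'}$ at the generic point.

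Let $G$ be the reduced divisor $g^{-1}(D)$. We claim that
\begin{equation}\label{saturation}
u^*L_0\subset g^*\Osh(K_R+D)\otimes\Osh(-G).
\end{equation}
Since $g^*\Osh(K_R+D)$ is a subbundle of $\Omega^r_{Y'}(\log D')$, it contains $u^*L_0$. Consider a general point of a component $G_1$ of $G$. There, a generator $\omega$ of $g^*\Osh(K_R+D)$ is the wedge product of $r$ logarithmic $1$-forms that are linearly independent at the point. We may take one of them to be $g^*(dz/z)$, where $z$ is a local equation for a component of $D$ containing $g(G_1)$. This $1$-form has nonzero residue along $G_1$, and hence so does $\omega$. Thus a multiple $\varphi\omega$ can be a regular form only if $\varphi$ vanishes on $G_1$. This proves \eqref{saturation}.

By \eqref{saturation} and Lemma~\ref{truncation}, for every $\eps>0$ and all large $j$ we have
\[
h_{L_0}(y_j)\leq h_{K_R+D}(g(y_j))-h_G(y_j)+O(1)\leq\eps h(y_j)+O(1).
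\]
This contradicts $\alpha(L_0)>0$.
\end{proof}

\section{Tangent spaces and residue classes}

In this section we work in a fixed projective space $\PP=\PP^N$ with its standard height $h\geq0$. Two points are {\em congruent} modulo a squarefree ideal $\q$ if they have the same reduction modulo every prime factor of $\q$.

Let $x\in\PP(k)$, and let $W\subset T_x\PP$ be a $k$-subspace of dimension $w$. It is the tangent space of a unique $w$-plane through $x$. Write $h(W)$ for the height of the Pl\"ucker point of this plane, and put
\[
\deg W=(w+1)h(x)-h(W).
\]
This is a height of the point $(x,W)$ of the Grassmann bundle of $\cT_\PP$, attached to the determinant of the tautological subbundle. The zero subspace has degree zero. If $Y\subset\PP$ is a smooth projective variety, then $\deg T_yY=h_{-K_Y}(y)+O(1)$.

For a real number $\rho$, define
\[
\sigma(W,\rho)=\max_{W'\subset W}\,(\deg W'-\rho\dim W'),
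\qquad
\mu(W)=\min_{W'\subsetneq W}\frac{\deg W-\deg W'}{\dim W-\dim W'},
\]
the latter only when $W\neq0$. The extrema are attained, by Northcott's theorem. If one thinks of $W$ as a vector bundle on a curve, then $\mu(W)$ is its minimal slope, and $\sigma(W,\rho)$ plays the role of $h^0(W(-\rho))$.

\begin{lem}\label{slopes}
The following hold.
\begin{enumerate}
\item The number $\sigma(W,\rho)$ is nonnegative. It is nondecreasing in $W$ and nonincreasing in $\rho$.
\item If $\rho\leq\mu(W)$, then $\sigma(W,\rho)=\deg W-\rho\dim W$.
\item We have $\mu(W)\leq2h(x)$. If $W'$ attains the minimum defining $\mu(W)$, then $h(W')\leq h(W)+(N+1)h(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) are immediate from the definitions. For (c), comparison with the zero subspace gives $\mu(W)\leq\deg W/\dim W\leq2h(x)$. The first of these inequalities says that a minimizing $W'$ satisfies
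\[
\deg W'\geq\frac{\dim W'}{\dim W}\deg W\geq-h(W),
\]
and the bound on $h(W')$ follows.
\end{proof}

The next lemma is an arithmetic analogue of the fact that a rational curve through a very general point is free.

\begin{lem}\label{free}
Let $Y\subset\PP$ be a smooth projective variety of positive dimension, and let $\eps>0$. Then $\mu(T_yY)\geq-\eps h(y)$ for all $y\in Y(k)$ outside a proper closed subset of $Y$.
\end{lem}

\begin{proof}
If not, there is a generic sequence $(y_j)$ on which the inequality fails. Let $W_j\subsetneq T_{y_j}Y$ attain the minimum defining $\mu$. By Lemma~\ref{slopes}(c), we have $h(W_j)=O(h(y_j))$ for large $j$. After passing to a subsequence, the $W_j$ have a constant codimension $e\geq1$, and the pairs $(y_j,W_j)$ form a generic sequence in a subvariety of the Grassmann bundle of $\cT_Y$. Let $Y'$ be a resolution of this subvariety, and let $\cQ$ be the tautological quotient of the pullback of $\cT_Y$ to $Y'$.

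Since $Y'$ dominates $Y$, the natural map $\det\cQ^\vee\to\Omega^e_{Y'}$ is nonzero. The height of $(y_j,W_j)$ with respect to $\det\cQ^\vee$ is
\[
-e\mu(T_{y_j}Y)+O(1)\geq\eps h(y_j)+O(1).
\]
This contradicts Theorem~\ref{forms}.
\end{proof}

We also need a standard fact about equations, proved as in \cite{Mu}.

\begin{lem}\label{equations}
Let $V\subset\PP$ be a reduced closed subscheme of pure dimension $r$ and degree at most $d$. Let $I$ be the space of forms of degree $d$ vanishing on $V$. At each smooth point $x$ of $V$, the differentials of the elements of $I$ cut out $T_xV$. Moreover, some form of degree at most $Nd$ vanishes on the singular locus of $V$ but not on all of $V$.
\end{lem}

\begin{proof}
We may assume $r<N$, and for the first claim we may work over $\bar k$. Let $v\in T_x\PP-T_xV$. Take a general linear projection to $\PP^{r+1}$. Its centre misses the cone over $V$ with vertex $x$, and it misses the $(r+1)$-plane through $x$ spanned by $T_xV$ and $v$. The image of $V$ is then a hypersurface of degree at most $d$ that is smooth at the image of $x$, and is not tangent to the image of $v$. Its equation, multiplied by a suitable form not vanishing at $x$, is an element of $I$ whose differential does not kill $v$.

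For the second claim, take a minor of size $N-r$ of the Jacobian matrix of a basis of $I$ that is nonzero at some smooth point.
\end{proof}

We now come to the key step. It says that a residue class is degenerate as soon as the logarithm of the modulus exceeds the minimal slope by $\eps\log B$. It is essential that the conclusion is uniform in $V$.

\begin{lem}\label{key}
Fix $d\geq1$ and $\eps>0$. There are constants $d'$ and $B_0$ with the following property. Let $B\geq B_0$, let $V\subset\PP$ be a projective variety of positive dimension and degree at most $d$, and let $\q$ be a squarefree ideal. Let $\cA$ be a set of smooth $k$-points of $V$, all congruent modulo $\q$, such that
\[
h(x)\leq\log B\quad\text{and}\quad\mu(T_xV)\leq\log|\q|-\eps\log B\qquad\text{for all } x\in\cA.
\]
Then some form of degree at most $d'$ vanishes on $\cA$ but not on $V$.
\end{lem}

\begin{proof}
Suppose not. Then there are data $(B_j,V_j,\q_j,\cA_j)$ satisfying the hypotheses, with $B_j\to\infty$, and integers $d_j\to\infty$, such that
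\begin{equation}\label{dense}
\text{a form of degree at most $d_j$ that vanishes on $\cA_j$ vanishes on $V_j$.}
\end{equation}
We will build a differential form on a space of $m$-tuples of points that violates Theorem~\ref{forms}. We pass to subsequences freely.

We may assume that $r=\dim V_j$ is constant. For each $x\in\cA_j$, choose $W_x\subsetneq T_xV_j$ attaining the minimum defining $\mu(T_xV_j)$. Split $\cA_j$ into $r$ parts according to the dimension of $W_x$. Since $V_j$ is integral, one of the parts satisfies \eqref{dense} with $\lfloor d_j/r\rfloor$ in place of $d_j$. We may therefore assume that all the $W_x$ have the same codimension $e\geq1$ in $T_xV_j$.

\smallskip
\noindent{\it Step 1: the parameter space.}
Let $I_j$ be the space of forms of degree $d$ vanishing on $V_j$. For large $j$, \eqref{dense} shows that $I_j$ is defined by vanishing at boundedly many points of $\cA_j$. By Cramer's rule, it has a basis of height $O(\log B_j)$. Lemmas~\ref{equations} and~\ref{slopes}(c) then give
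\begin{equation}\label{smallheights}
h(T_xV_j)=O(\log B_j)\quad\text{and}\quad h(W_x)=O(\log B_j)\qquad\text{for } x\in\cA_j.
\end{equation}
We may assume that the $I_j$ form a generic sequence in a subvariety of a Grassmannian; this subvariety may be a point. Let $R$ be a resolution of it, and let $t_j\in R(k)$ be the point corresponding to $I_j$. There is a constant $C_1$ such that
\begin{equation}\label{base}
h_{K_R}(t_j)\geq-C_1\log B_j.
\end{equation}
Also, $\cA_j$ contains two distinct points that are congruent modulo $\q_j$. The product formula, applied to a nonzero $2\times2$ minor of their coordinates, gives
\begin{equation}\label{modulus}
\log|\q_j|\leq2\log B_j+O(1).
\end{equation}
Now fix an integer $m>N+1$ with $m\eps>C_1+2(N+1)$.

\smallskip
\noindent{\it Step 2: general tuples.}
Write $\Pi$ for the product of $m$ copies of $\PP$. We claim that there are tuples $\mathbf x_j=(x_{j1},\ldots,x_{jm})\in\cA_j^m$ with the following property: for every closed subset $C\subset R\times\Pi$, and all $j$ large in terms of $C$,
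\begin{equation}\label{general}
(t_j,\mathbf x_j)\in C\quad\Longrightarrow\quad\{t_j\}\times V_j^m\subset C.
\end{equation}
List the closed subsets as $C_1,C_2,\ldots$. The fibres of $C_l$ over $R$ are cut out by multihomogeneous forms of degree at most some $\delta_l\geq 1$ in each factor. Choose $l(j)\to\infty$ with $\delta_1+\cdots+\delta_{l(j)}\leq d_j$. For each $l\leq l(j)$ such that $C_l$ does not contain $\{t_j\}\times V_j^m$, choose one of these equations for the fibre over $t_j$ that does not vanish on $V_j^m$. The product of the chosen equations does not vanish on the variety $V_j^m$, and it has degree at most $d_j$ in each factor. By \eqref{dense}, applied one factor at a time, it is nonzero at some $\mathbf x_j\in\cA_j^m$. This proves the claim.

Let $\mathbb F\to\PP$ be the bundle of flags $W\subset W^+\subset T_x\PP$ with $\dim W=r-e$ and $\dim W^+=r$. Put
\[
y_j=\bigl(t_j,\ (x_{ji},\,W_{x_{ji}},\,T_{x_{ji}}V_j)_{1\leq i\leq m}\bigr)\in(R\times\mathbb F^m)(k).
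\]
We may assume that $(y_j)$ is generic in a subvariety $Y_0\subset R\times\mathbb F^m$. Let $C$ be the image of $Y_0$ in $R\times\Pi$. By \eqref{general}, $C$ contains $\{t_j\}\times V_j^m$ for large $j$. In particular, $Y_0$ does not map into the small diagonal of $\Pi$.

Let $Y\to Y_0$ be a projective resolution on which the ideal of the small diagonal pulls back to an invertible ideal $\Osh_Y(-E)$. We regard the $y_j$ as points of $Y$. By \eqref{smallheights}, they satisfy $h(y_j)=O(\log B_j)$. On $Y$ we have a surjective map $\pi\colon Y\to R$, maps $p_1,\ldots,p_m\colon Y\to\PP$, and tautological subbundles $\cW_i\subset\cW_i^+\subset p_i^*\cT_\PP$. Put $\cQ_i=\cW_i^+/\cW_i$.

\smallskip
\noindent{\it Step 3: vertical tangent vectors.}
Call a tangent vector to $Y$ {\em vertical} if it is killed by $d\pi$. We claim that for large $j$,
\begin{equation}\label{vertical}
(dp_1,\ldots,dp_m)\ \text{maps the vertical vectors at $y_j$ onto}\ \bigoplus_{i=1}^m T_{x_{ji}}V_j.
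\end{equation}
By generic smoothness, both $Y\to R$ and $Y\to C$ are smooth at $y_j$ for large $j$. The Zariski tangent space of $C$ at $(t_j,\mathbf x_j)$ contains that of $\{t_j\}\times V_j^m$. Hence the image in \eqref{vertical} contains the direct sum.

Conversely, the condition that the forms parametrized by $\pi(y)$ vanish at $p_i(y)$ is closed, and it holds at every $y_j$. It therefore holds on all of $Y$. Thus the forms in $I_j$ vanish on $p_i(\pi^{-1}(t_j))$, and the fibre $\pi^{-1}(t_j)$ is smooth at $y_j$. By Lemma~\ref{equations}, $dp_i$ sends the vertical vectors at $y_j$ into $T_{x_{ji}}V_j$. This proves \eqref{vertical}.

Since the $y_j$ are dense, it also follows that $dp_i$ sends vertical vectors into $\cW_i^+$ at every point where $\pi$ is smooth.

\smallskip
\noindent{\it Step 4: the differential form.}
Locally on $Y$, let $\tau$ generate $\pi^*K_R$. For each $i$, choose a local basis of $\cQ_i^\vee=\cW_i^\perp/(\cW_i^+)^\perp$, and lift it to sections $\xi_{i1},\ldots,\xi_{ie}$ of $\cW_i^\perp\subset p_i^*\Omega^1_\PP$. Regard all of these as differential forms on $Y$, and put
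\[
\omega=\tau\wedge\bigwedge_{i=1}^m(\xi_{i1}\wedge\cdots\wedge\xi_{ie}).
\]
By Step 3, a section of $(\cW_i^+)^\perp$ kills vertical vectors at a general point, so its wedge product with $\tau$ is zero. Therefore $\omega$ does not depend on the lifts, and we obtain a global map
\[
\pi^*K_R\otimes\bigotimes_{i=1}^m\det\cQ_i^\vee\longrightarrow\Omega_Y^{\dim R+me}.
\]
By \eqref{vertical}, the $\xi_{il}$ are linearly independent on the vertical vectors at $y_j$. So this map is nonzero.

We next show that $\omega$ vanishes to high order along $E$. At a point of $E$, the maps $p_i$ all take the same value. Let $z_1,\ldots,z_N$ be affine coordinates near this value, and let $f$ be a local equation for $E$. Then $p_i^*z_l-p_1^*z_l=fa_{il}$ for some regular functions $a_{il}$, and so
\[
d(p_i^*z_l)=d(p_1^*z_l)+a_{il}\,df+f\,da_{il}.
\]
Modulo $f\Omega^1_Y$, each of the $me$ forms $\xi_{il}$ is therefore a linear combination, with regular coefficients, of the $N+1$ forms $d(p_1^*z_1),\ldots,d(p_1^*z_N),df$. Hence $\omega$ is divisible by $f^{me-N-1}$. We conclude that the line bundle
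\[
L=\pi^*K_R\otimes\bigotimes_{i=1}^m\det\cQ_i^\vee\otimes\Osh_Y\bigl((me-N-1)E\bigr)
\]
has a nonzero map to $\Omega_Y^{\dim R+me}$.

\smallskip
\noindent{\it Step 5: heights.}
The tuple $\mathbf x_j$ meets the small diagonal at every prime dividing $\q_j$. By functoriality of the Weil functions attached to closed subschemes \cite{Si1}, we have $h_E(y_j)\geq\log|\q_j|-O(1)$. On the other hand,
\[
h_{\det\cQ_i}(y_j)=e\mu(T_{x_{ji}}V_j)+O(1)\leq e(\log|\q_j|-\eps\log B_j)+O(1).
\]
Combining these estimates with \eqref{base} and \eqref{modulus} gives
\begin{align*}
h_L(y_j)&\geq-C_1\log B_j+me\eps\log B_j-(N+1)\log|\q_j|-O(1)\\
&\geq\bigl(m\eps-C_1-2(N+1)\bigr)\log B_j-O(1).
\end{align*}
The coefficient of $\log B_j$ is positive by the choice of $m$, and $h(y_j)=O(\log B_j)$. This contradicts Theorem~\ref{forms}.
\end{proof}

We now iterate Lemma~\ref{key}. In the next statement, the degree of a closed subset is the sum of the degrees of its components, and $T_xV$ is the Zariski tangent space for the reduced structure.

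\begin{lem}\label{count}
Fix $d\geq1$, $0\leq r\leq N$ and $\eps>0$. Let $V\subset\PP$ be a closed subset of dimension at most $r$ and degree at most $d$. Let $\q$ be a product of at most $N-r$ distinct primes, let $B\geq2$, and let $s$ be real. Let $\cA\subset V(k)$ be a set of points, all congruent modulo $\q$, such that
\[
h(x)\leq\log B\quad\text{and}\quad\sigma(T_xV,\log|\q|)\leq s\qquad\text{for all } x\in\cA.
\]
Then $\#\cA\ll\exp(s)B^\eps$, where the implied constant depends only on $k$, $N$, $d$ and $\eps$.
\end{lem}

\begin{proof}
We use induction on $r$, for all $d$ and $\eps$ at once. If $\cA$ is nonempty, then $s\geq0$. This settles the case $r=0$. Together with Northcott's theorem, it also settles the case of bounded $B$.

Let $r\geq1$. If $x\in V'\subset V$, then $T_xV'\subset T_xV$, so by Lemma~\ref{slopes}(a) the hypothesis passes to closed subsets of $V$. We may therefore assume that $V$ is irreducible of dimension $r$. By Lemma~\ref{equations}, B\'ezout's theorem and induction, we may discard the singular points of $V$. If any point of $\cA$ remains, then $V$ has a smooth $k$-point and so is geometrically integral.

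Put $\rho=\log|\q|$ and $\lambda=\eps\log B$. Let $\cA_0$ be the set of $x\in\cA$ with $\mu(T_xV)<\rho+\lambda$. For $i\geq1$, let $\cA_i$ be the set of $x\in\cA$ with
\[
\rho+i\lambda\leq\mu(T_xV)<\rho+(i+1)\lambda.
\]
By Lemma~\ref{slopes}(c), $\cA_i$ is empty for $i>2/\eps$. For every $i\geq0$ and $x\in\cA_i$ we have
\begin{equation}\label{drop}
\sigma(T_xV,\rho+i\lambda)\leq s-ri\lambda.
\end{equation}
For $i=0$ this is the hypothesis. For $i\geq1$ it follows by applying Lemma~\ref{slopes}(b) at both $\rho$ and $\rho+i\lambda$.

Fix $i$. Since $\q$ has at most $N$ prime factors, the prime ideal theorem provides a prime $\p\nmid\q$ with
\[
(i+2)\lambda\leq\log|\p|\leq(i+2)\lambda+O(1).
\]
The reduction of $V$ modulo $\p$ has pure dimension $r$ and degree at most $d$, so it has $O(|\p|^r)$ rational points. Thus $\cA_i$ splits into $O(\exp(r(i+2)\lambda))$ classes modulo $\q\p$.

On each class we have $\mu(T_xV)\leq\log|\q\p|-\lambda$. By Lemma~\ref{key}, the class lies in a closed subset $V'\subset V$ of dimension at most $r-1$ and degree at most $dd'$. By \eqref{drop} and Lemma~\ref{slopes}(a), its points satisfy $\sigma(T_xV',\log|\q\p|)\leq s-ri\lambda$. By induction, the class has $O(\exp(s-ri\lambda)B^\eps)$ elements. Therefore
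\[
\#\cA_i\ll\exp(r(i+2)\lambda)\exp(s-ri\lambda)B^\eps=\exp(s)B^{(2r+1)\eps}.
\]
Summing over $i$, and replacing $\eps$ by $\eps/(2r+1)$, completes the proof.
\end{proof}

\section{The geometric sieve}

The sieve now comes from counting on a blowup of $X$, where a point that meets $Z$ has a smaller anticanonical height than it has on $X$. We may assume throughout that $n=\dim X$ is positive.

\begin{proof}[Proof of Theorem~\ref{sieve}]
Choose a smooth projective variety $Y$ and a birational morphism $\pi\colon Y\to X$ that is an isomorphism over $X-Z$, such that $E=\pi^{-1}(Z)$ is a divisor. Give $E$ its reduced structure. Each component of $E$ has image of dimension at most $n-c$. So at its general point, $d\pi$ has rank at most $n-c+1$, and the Jacobian determinant of $\pi$ vanishes to order at least $c-1$. Hence $K_Y-\pi^*K_X-(c-1)E$ is effective and supported on $E$.

Let $x\in X(k)-Z(k)$, and let $y=\pi^{-1}(x)$. Outside a fixed finite set of primes, $y$ meets $E$ wherever $x$ meets $Z$. Thus $h_E(y)\geq\log\rad_Z(x)-O(1)$. If $x$ satisfies the three inequalities in the theorem, it follows that
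\[
h_{-K_Y}(y)\leq\log(Q/M^{c-1})+O(1).
\]
Embed $Y$ in a projective space. There is a constant $C\geq1$ such that $h(y)\leq C\log B$ for all these points.

Let $\eps'>0$. By Lemma~\ref{free}, there is a dense open subset $U\subset X-Z$ such that $\mu(T_yY)\geq-\eps'h(y)$ whenever $x\in U(k)$. Put $\lambda=\eps'C\log B$. For the points to be counted, we have $\mu(T_yY)\geq-\lambda$, and Lemma~\ref{slopes} gives
\begin{align*}
\sigma(T_yY,0)\leq\sigma(T_yY,-\lambda)&=\deg T_yY+n\lambda\\
&\leq\log(Q/M^{c-1})+n\lambda+O(1).
\end{align*}
Apply Lemma~\ref{count} with $V=Y$ and $\q=(1)$, and with $B^C$ and $\eps'$ in place of $B$ and $\eps$. It shows that the number of these points is $O(B^{(n+1)C\eps'}Q/M^{c-1})$. Taking $\eps'=\eps/((n+1)C)$ finishes the proof.
\end{proof}

\begin{rem}\label{converse}
Take $Z=\emptyset$ and $x\in U(k)$, and apply Theorem~\ref{sieve} with $B=\max(2,H(x))$, $Q=H_{-K}(x)$ and $M=1$. The count is at least one, so $h_{K_X}(x)\leq\eps h(x)+O(1)$. The conclusion of Theorem~\ref{sieve} therefore implies the case $D=0$ of Conjecture~\ref{vojta}.
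\end{rem}

The passage from a geometric sieve to integral points follows the pattern of \cite{CH} and \cite{Hu}.

\begin{proof}[Proof of Theorem~\ref{purity}]
First we show that a fixed proper closed subset $X'\subset X$ is negligible. For large $B$, choose a prime $\p$ with $B^\theta/2\leq|\p|\leq B^\theta$. The reduction of $X'$ has $O(|\p|^{n-1})$ rational points. By Definition~\ref{abundant}(b), the proportion of $\cA_B$ lying on $X'$ is $O(B^{\theta(\eta-1)})$.

To prove (a), we treat two ranges of primes separately. The reduction of $Z$ modulo any prime $\p$ has $O(|\p|^{n-2})$ rational points. So the proportion of $\cA_B$ meeting $Z$ at a prime with $M<|\p|\leq B^\theta$ is
\[
\ll\sum_{|\p|>M}|\p|^{\eta-2}\ll M^{\eta-1}.
\]
For the larger primes, take $U$ from Theorem~\ref{sieve}, with $c=2$ and $\eps=\theta/4$. The points outside $U$ are negligible by the first paragraph. A point of $U$ that meets $Z$ at a prime of norm greater than $B^\theta$ has $\rad_Z(x)\geq B^\theta$. Let $Q$ be the maximum of $H_{-K}$ on $\cA_B$. By Theorem~\ref{sieve} and Definition~\ref{abundant}(a), the number of such points in $\cA_B$ is
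\[
\ll B^{\theta/4}\,Q\,B^{-\theta}\ll B^{-\theta/2}\,\#\cA_B.
\]
This proves (a), with $\delta=\min(\theta/2,\theta(1-\eta))$.

For (b), let $S$ consist of the archimedean places and the primes of norm at most $M$. If $M$ is large enough, then (a) shows that at least half of $\cA_B$ is $(Z,S)$-integral for all large $B$. By the first paragraph, these points do not lie in a proper closed subset of $X$.

We turn to (c). Since $X$ is rationally connected, $\Br X$ is finite modulo constants, and so $X(\mathbf A_k)^{\Br}$ is open and closed in $X(\mathbf A_k)$. Also $\Br(X-Z)=\Br X$, by purity of the Brauer group. Let $\nu$ be the normalized Tamagawa measure on $X(\mathbf A_k)^{\Br}$ (see \cite{Pe1}). It is a constant multiple of the restriction of a product of probability measures $\nu_v$ on the spaces $X(k_v)$. Each $\nu_v$ has full support, and for almost all $\p$ the measure $\nu_\p$ gives the same mass to every residue class.

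Let $O_\p\subset X(k_\p)$ be the open set of points that do not meet $Z$ at $\p$. By the Lang--Weil estimates, $\nu_\p(O_\p)=1-O(|\p|^{-2})$. Every nonempty open subset of $(X-Z)(\mathbf A_k)^{\Br}$ contains a nonempty set
\[
\Omega=\prod_{v\in S}\Omega_v\times\prod_{\p\notin S}O_\p,
\]
where each $\Omega_v$ is open in $(X-Z)(k_v)$. Every factor has positive measure and the product of the measures converges, so $\nu(\Omega)>0$.

Let $\Omega_M\supset\Omega$ be obtained by replacing $O_\p$ with $X(k_\p)$ whenever $\p\notin S$ and $|\p|>M$. This set is open in $X(\mathbf A_k)$, so equidistribution gives
\[
\liminf_{B\to\infty}\frac{\#(\cA_B\cap\Omega_M)}{\#\cA_B}\geq\nu(\Omega_M)\geq\nu(\Omega).
\]
By (a), the proportion of $\cA_B$ lying in $\Omega_M-\Omega$ is $O(M^{\eta-1}+B^{-\delta})$. Letting $B$ and then $M$ tend to infinity, we find that the lower limit of the proportion of $\cA_B$ lying in $\Omega$ is at least $\nu(\Omega)$. In particular, $\Omega$ contains a rational point.
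\end{proof}

\section{Application to local solubility in families}

Bright, Browning and Loughran \cite{BBL} use Ekedahl's sieve to count the everywhere locally soluble fibres of a family over projective space. Theorem~\ref{purity} allows the same argument to be made over any base with an abundant family of points. We keep the assumption that Conjecture~\ref{vojta} holds.

\begin{thm}\label{families}
Let $X$ be a smooth projective variety with an abundant family $(\cA_B)$. Let $f\colon Y\to X$ be a surjective morphism of projective varieties whose fibres over all points of codimension at most one are geometrically integral. Then there is $\delta>0$ such that, for all $M\geq 1$, the proportion of $x\in\cA_B$ for which $f^{-1}(x)$ fails to have a $k_\p$-point at some prime with $|\p|>M$ is $O(M^{\eta-1}+B^{-\delta})$.
\end{thm}

\begin{proof}
The set of points of $X$ over which $f$ is flat with geometrically integral fibre is constructible, and it contains every point of codimension at most one. It therefore contains $X-Z$, for some closed subset $Z$ of codimension at least two. Flatness and geometric integrality of the fibres spread out to a model of $X-Z$ over some $\Osh_{k,S}$.

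Suppose that $x$ does not meet $Z$ at $\p$, and that $|\p|$ exceeds a constant depending only on this model. By the Lang--Weil estimates, the reduction of $f^{-1}(x)$ has a smooth rational point, and this point lifts to a $k_\p$-point by Hensel's lemma. The result now follows from Theorem~\ref{purity}(a) when $M$ is large, and it is trivial when $M$ is bounded.
\end{proof}

\end{document}
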